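\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=3.2cm,right=3.2cm,top=3.2cm,bottom=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\dd}{\,{\rm d}}

\title[Failure of the Amann--Zehnder theorem]{Failure of the Amann--Zehnder theorem \\ for the fractional $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
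By the Amann--Zehnder theorem, a non-resonant semi-linear problem has a non-zero solution whenever its reaction term crosses an eigenvalue between zero and infinity. We prove that this is false for the fractional $p$-Laplacian, for every $p\ne2$, every $s\in(0,1)$ and every dimension $N\ge p+1$: on a suitable smooth domain, an increasing autonomous reaction can cross any prescribed number of variational eigenvalues while zero remains the only solution. The same happens for the classical $p$-Laplacian with Neumann conditions. The reason is a universality theorem: for $p\neq2$, every even $p$-homogeneous $C^1$ function is a limit of reduced energies of graph $p$-Laplacians with potential. In the positive direction, we show that on any smooth bounded domain each variational eigenvalue lies on an unbounded continuum of the Fu\v c\'\i k spectrum.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
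\footnotesize
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{General overview}
Let $\Omega\subset\R^N$ be a smooth bounded domain, and let $f$ be a smooth function such that $f(t)/t$ has finite limits $\mu$ at zero and $\lambda$ at infinity. In its non-resonant form, the theorem of {\sc Amann \& Zehnder} \cite{AZ} states that the Dirichlet problem for $-\Delta u=f(u)$ has a non-zero solution, provided that $\mu$ and $\lambda$ are not eigenvalues and some eigenvalue lies between them. No symmetry or sign condition is needed. This is one of the founding applications of Morse theory to elliptic equations (see {\sc Chang} \cite{C}): the critical groups of the energy at zero and at infinity are concentrated in different degrees, so zero cannot be the only critical point.

For $p\in(1,\infty)$ and $s\in(0,1)$, the corresponding quasi-linear problem is
\begin{equation}\label{prob}
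\begin{cases}
(-\Delta)^s_p\,u=f(u) & \text{in $\Omega$}\\
u=0 & \text{in $\R^N\setminus\Omega$,}
\end{cases}
\end{equation}
where $(-\Delta)^s_p$ is the fractional $p$-Laplacian and
\begin{equation}\label{slopes}
\lim_{t\to0}\frac{f(t)}{|t|^{p-2}t}=\mu,\qquad \lim_{|t|\to\infty}\frac{f(t)}{|t|^{p-2}t}=\lambda.
\end{equation}
In place of the linear spectrum one uses the variational eigenvalues $\lambda_k$, defined through the cohomological index as in {\sc Perera} \cite{P}. When $\lambda_k<\mu<\lambda_{k+1}$, the $k$-th critical group at zero is non-trivial, but in general the other groups are not known. This leaves a basic question unanswered:
\begin{center}
{\em if $\mu$ and $\lambda$ are not eigenvalues and some $\lambda_k$ lies between them,\\ must \eqref{prob} have a non-zero solution?}
\end{center}

The known answers are affirmative and partial. For the classical $p$-Laplacian, {\sc Dancer \& Perera} \cite{DP} treat the crossing of $\lambda_1$ or $\lambda_2$. {\sc Perera \& Szulkin} \cite{PS} treat higher eigenvalues, assuming that $f$ is odd or that its primitive satisfies a one-sided bound for all $t$; an abstract theory is developed by {\sc Perera, Agarwal \& O'Regan} \cite{PAO}. {\sc Cingolani \& Degiovanni} \cite{CD} and {\sc Cingolani, Degiovanni \& Vannella} \cite{CDV} obtain theorems of this type by estimating the critical groups at zero. For problem \eqref{prob}, {\sc Iannizzotto, Liu, Perera \& Squassina} \cite{ILPS}, whose work is our starting point, cover $p$-superlinear and coercive reactions, asymptotically $p$-linear reactions with a concave term at zero, and the case $\mu<\lambda_1<\lambda$ of \eqref{slopes}.

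It has recently become clear that the higher spectrum is more complicated than in the linear case. {\sc Bobkov} \cite{B} found non-variational eigenvalues of the Dirichlet $p$-Laplacian, and they are shown to occur for every $p\ne2$ in \cite{X1}, by a construction related to a graph with three vertices (see also \cite{X2}). Such eigenvalues do not by themselves decide the question above, since a negative answer requires excluding all solutions of a non-homogeneous equation, at all amplitudes.

A related question concerns the Fu\v c\'\i k spectrum. For the $p$-Laplacian, {\sc Cuesta, de Figueiredo \& Gossez} \cite{CFG} constructed an unbounded curve through $(\lambda_2,\lambda_2)$. Higher minimax curves appear in {\sc Perera} \cite{P2} and, for $(-\Delta)^s_p$, in {\sc Perera, Squassina \& Yang} \cite{PSY}. For $p=2$, unbounded continua issuing from the eigenvalues can be obtained from the jump of the degree or of the Conley index (see {\sc Dancer} \cite{D}). For $p\ne2$ that argument meets the same obstacle as before.

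\subsection{Plan of the paper}
We answer the question in the negative for all $p\ne2$, all $s\in(0,1)$ and all $N\ge p+1$. In our example $\Omega$ is a ball with finitely many spherical holes, $f$ is increasing and independent of $x$, and the number of variational eigenvalues between $\mu$ and $\lambda$ is as large as we wish. The material is arranged in this way:
\begin{itemize}
\item Section~\ref{prel} fixes the notation and introduces the property that will be carried from finite-dimensional systems to problem \eqref{prob}.
\item Section~\ref{networks} proves the {\em universality} of graph $p$-Laplacians with potential, for $p\ne2$ (Theorem~\ref{3main}). The key devices are resonant transmission lines, which act as negative resistors and as ideal transformers.
\item Section~\ref{finite} gives a {\em finite-dimensional counterexample} (Theorem~\ref{4main}). It comes from an isotopy between two spheres exchanged by the antipodal map and two spheres preserved by it.
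\item Section~\ref{transfer} {\em transfers} such examples to the fractional $p$-Laplacian on perforated balls, without creating solutions (Theorem~\ref{5main}).
\item Section~\ref{failure} contains our main result, Theorem~\ref{6main}, and its counterpart for the classical $p$-Laplacian with Neumann conditions, Theorem~\ref{6neu}.
\item Section~\ref{fucik} shows what does survive: every point $(\lambda_k,\lambda_k)$ belongs to an {\em unbounded continuum} of the Fu\v c\'\i k spectrum (Theorem~\ref{7main}).
\end{itemize}
Several ingredients have earlier counterparts. The passage from graphs to differential operators follows the spirit of {\sc Colin de Verdi\`ere} \cite{CdV}. Realization theorems for linear networks and media are due, among others, to {\sc Camar-Eddine \& Seppecher} \cite{CS} and {\sc Milton \& Seppecher} \cite{MS}, and resonant and tapered lines are classical in linear circuit theory. Replacing a potential with small holes is the idea of {\sc Cioranescu \& Murat} \cite{CiM}, extended to fractional energies by {\sc Caffarelli \& Mellet} \cite{CM} and {\sc Focardi} \cite{F}.

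\section{Preliminaries}\label{prel}

Throughout, $1<p<\infty$, $p'=p/(p-1)$, $0<s<1$ and
\[J(t)=|t|^{p-2}t,\qquad t^\pm=\max\{\pm t,0\},\qquad \nu=N+sp.\]
The letters $c$, $C$ stand for positive constants that may vary from line to line, and subsequences are not relabeled.

\subsection{Functional setting}
For a smooth bounded open set $D\subset\R^N$, let $X(D)$ be the space of functions in $W^{s,p}(\R^N)$ vanishing a.e.\ outside $D$. We set
\[\langle A(u),v\rangle=\int_{\R^{2N}}\frac{J(u(x)-u(y))(v(x)-v(y))}{|x-y|^\nu}\dd x\dd y,\qquad \|u\|^p=\langle A(u),u\rangle.\]
Solutions of \eqref{prob} are understood weakly, as functions $u\in X(\Omega)$ with $A(u)=f(u)$ in $X(\Omega)^*$. The space $X(D)$ embeds compactly in $L^p(D)$ and contains $C^\infty_c(D)$ as a dense subspace (see \cite{DPV,FSV}). We shall use the following known facts.

\begin{prop}\label{known}
Let $B$ be a ball.
\begin{itemize}
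\item[$(i)$] If $u\in X(D)$ and $A(u)=h$ with $|h|\le C|u|^{p-1}$, then $u$ is bounded \cite[Theorem 3.1]{ILPS}.
\item[$(ii)$] If $u\in X(B)$ and $A(u)=h\in L^\infty(B)$, then $\|u\|_{C^\alpha(\overline B)}\le C\|h\|_\infty^{1/(p-1)}$, with $\alpha,C>0$ independent of $u$ \cite{IMS}.
\item[$(iii)$] If $u\in X(B)\setminus\{0\}$, $u\ge0$ and $A(u)\ge0$, then $u>0$ a.e.\ in $B$ \cite{BF}.
\item[$(iv)$] For $a,b>0$ and $\xi,\eta\ge0$, Picone's inequality
\[J(a-b)\Big(\frac{\xi^p}{a^{p-1}}-\frac{\eta^p}{b^{p-1}}\Big)\le|\xi-\eta|^p\]
holds, with equality only if $\xi/a=\eta/b$ \cite{Am,BF}.
\end{itemize}
\end{prop}

\subsection{Index and eigenvalues}
Let $i$ be the $\Z_2$-cohomological index of {\sc Fadell \& Rabinowitz} \cite{FR}, defined on symmetric sets not containing the origin and normalized by $i(S^{k-1})=k$. If there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$. On closed sets the index is subadditive, it increases by one under suspension, and it is continuous, i.e., every closed set has a closed symmetric neighborhood with the same index (see \cite[Chapter 2]{PAO}).

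We denote by $\sigma(s,p)$ the set of those $\lambda$ for which $A(u)=\lambda J(u)$ has a non-zero solution in $X(\Omega)$. As in \cite{ILPS}, the {\em variational eigenvalues} are
\begin{equation}\label{minimax}
\lambda_k=\inf_{i(M)\ge k}\ \sup_{u\in M}\frac{\|u\|^p}{\|u\|_p^p}\in\sigma(s,p),
\end{equation}
where $M$ runs over the closed symmetric subsets of the unit sphere of $X(\Omega)$.

\subsection{Exceptional systems}
We consider nonlinearities of the following type:
\begin{itemize}
\item[${\bf H}_2$] $g\in C(\R)$ coincides with one of the two functions $0$, $J$ for small $|t|$, and with the other one for large $|t|$.
\end{itemize}
For $0<r<\infty$ set $g_r(t)=r^{1-p}g(rt)$. The map $(r,t)\mapsto g_r(t)$ extends continuously to $[0,\infty]\times\R$, with $\{g_0,g_\infty\}=\{0,J\}$ and $|g_r(t)|\le C|t|^{p-1}$.

Let $\HH_d$ be the space of even $p$-homogeneous functions $E\in C^1(\R^d)$, with the norm $\max_{|x|=1}|\nabla E(x)|$. A {\em system} is a pair $(E,m)$ of one of two kinds:
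\begin{itemize}
\item {\em finite}: $E\in\HH_d$, and $m=(m_1,\dots,m_d)$ is a non-negative measure on $\{1,\dots,d\}$;
\item {\em nonlocal}: $E(u)=\frac1p\big(\|u\|^p+\int_DV|u|^p\dd x\big)$ on $X(D)$, with $V\in C(\overline D)$, and $m=\kappa\dd x$ with $\kappa>0$.
\end{itemize}
To a system we attach the equations
\begin{equation}\label{sys}
E'(u)=m\,g_r(u)\qquad(0\le r\le\infty),
\end{equation}
which in the finite case read $\partial_jE(x)=m_jg_r(x_j)$. If $u$ solves \eqref{sys} and $t>0$, then $tu$ solves it with $r/t$ in place of $r$, so non-zero solutions can be normalized at will. We also set
\[\widehat E(u)=E(u)-\frac1p\int|u|^p\dd m,\qquad Z(E)=\{u:\ E(u)\le0,\ u\text{ has norm }1\}.\]
Here we use the norm and the topology of $\R^d$ or of $L^p$, so that $Z(E)$ is compact.

\begin{definition}\label{exc}
Let $g$ satisfy ${\bf H}_2$ and $n\in\N$. A system is $n$-exceptional if
\begin{itemize}
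\item[$({\bf E}_1)$] for every $r\in[0,\infty]$, the only solution of \eqref{sys} is zero;
\item[$({\bf E}_2)$] there is a compact symmetric set $M$, lying in a finite-dimensional subspace, such that $\widehat E<0$ on $M$ and $i(M)\ge i(Z(E))+n$.
\end{itemize}
\end{definition}

Two simple lemmas allow us to follow $({\bf E}_2)$ through approximations.

\begin{lem}\label{usc}
Let $E$, $E_l$ be energies of systems, and let $\pi_l$ be odd continuous maps from $Z(E_l)$ to the ambient space of $Z(E)$. Assume that, along every subsequence and for every choice of $u_l\in Z(E_l)$, the points $\pi_l(u_l)$ accumulate at some $u\ne0$ with $E(u)\le0$. Then $i(Z(E_l))\le i(Z(E))$ for large $l$.
\end{lem}
\begin{proof}
For large $l$ the map $\pi_l$ does not vanish, and its normalization takes values in any prescribed neighborhood of $Z(E)$. The claim follows from the continuity of the index.
\end{proof}

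A homogeneous function is called {\em non-resonant} if its gradient vanishes only at the origin.

\begin{lem}\label{locconst}
The map $E\mapsto i(Z(E))$ is locally constant on the set of non-resonant $E\in\HH_d$. For a finite system satisfying $({\bf E}_1)$, condition $({\bf E}_2)$ is equivalent to $i(Z(\widehat E))\ge i(Z(E))+n$. Finite $n$-exceptional systems form an open set.
\end{lem}
\begin{proof}
Let $E$ be non-resonant. By Euler's identity, $0$ is a regular value of $E$ on the unit sphere. Hence, for small $\eta>0$, the flow of a smooth odd tangent field close to the negative tangential gradient carries $Z(E-\eta|x|^p)$ into $Z(E+\eta|x|^p)$. These two sets, and all the symmetric sets between them, have the same index. This gives the first claim. Under $({\bf E}_1)$ both $E$ and $\widehat E$ are non-resonant, and the second claim follows by taking $M=Z(\widehat E+\eta|x|^p)$. By compactness, $({\bf E}_1)$ amounts to
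\begin{equation}\label{margin}
|\nabla E(x)-m\,g_r(x)|\ge c|x|^{p-1}\quad\text{for all $x\in\R^d$, $r\in[0,\infty]$,}
\end{equation}
and the third claim follows from the first two.
\end{proof}

\section{Universality of networks}\label{networks}

A {\em network} is a function of the form
\begin{equation}\label{net}
E(x)=\frac1p\sum_{j<k}c_{jk}|x_j-x_k|^p+\frac1p\sum_jV_j|x_j|^p,
\end{equation}
with {\em conductances} $c_{jk}\ge0$ and {\em potentials} $V_j\in\R$. We want to know which functions arise when some of the variables are eliminated by means of their equilibrium equations. Such equations may have many solutions, and we need to control all of them.

\begin{definition}\label{model}
A function $E(x,t)$ in $\HH_{d+l}$, $l\ge0$, is an $\eps$-model of $\Phi\in\HH_d$ if every $(x,t)\ne0$ with $\nabla_tE(x,t)=0$ satisfies
\[x\ne0\quad\text{and}\quad|\nabla_xE(x,t)-\nabla\Phi(x)|\le\eps|x|^{p-1}.\]
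We call $\Phi$ realizable if, for every $\eps>0$, some network is an $\eps$-model of $\Phi$.
\end{definition}

For $p=2$ only quadratic forms can be realizable. For all other exponents there is no restriction:

\begin{thm}\label{3main}
If $p\ne2$, then every $\Phi\in\HH_d$ is realizable.
\end{thm}

\begin{lem}\label{closure}
Realizability is preserved by adding dummy variables and by taking sums, positive multiples and limits in $\HH_d$. If $\Phi$ has a realizable $\eps$-model for every $\eps>0$, then $\Phi$ is realizable.
\end{lem}
\begin{proof}
The first sentence is clear from the definition (for a sum, use disjoint sets of eliminated variables). Let $\Psi(x,t)$ be a realizable $\eps$-model of $\Phi$, and let the networks $E_l(x,t,t')$ be $1/l$-models of $\Psi$. If $\nabla_{t,t'}E_l=0$ at a non-zero point $(x_l,t_l,t_l')$, then $(x_l,t_l)\ne0$, and we may assume $|(x_l,t_l)|=1$. Along a subsequence $(x_l,t_l)\to(x,t)$, with $\nabla_t\Psi(x,t)=0$ and $\nabla_xE_l\to\nabla_x\Psi(x,t)$. In particular $x\neq0$. It follows that $E_l$ is a $2\eps$-model of $\Phi$ for large $l$.
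\end{proof}

The next lemma produces negative resistors and transformers.

\begin{lem}\label{line}
For every $\theta\in\R\setminus\{0\}$, both functions $\pm|x_2/\theta-x_1|^p$ are realizable.
\end{lem}
\begin{proof}
{\em Step 1: a periodic equation.} For $|\beta|<1$ consider
\begin{equation}\label{ode}
v=e^{p\beta z}J(u'),\qquad v'=-e^{p\beta z}J(u)\qquad(z\in\R).
\end{equation}
The functions $U=e^{\beta z}u$ and $I=e^{-\beta z}v$ solve the autonomous system $U'=H_I$, $I'=-H_U$, where
\[H(U,I)=\frac{|U|^p}{p}+\frac{|I|^{p'}}{p'}+\beta UI.\]
Off the origin $H>0$ by Young's inequality, and $\nabla H\neq0$ because $UH_U+(p-1)IH_I=pH$. So the positive level sets of $H$ are closed $C^1$ curves, along which solutions move with continuous non-zero speed. In particular, solutions are global, unique and periodic. The maps $(U,I)\mapsto(tU,J(t)I)$, $t\ne0$, send solutions to solutions. Therefore all non-zero solutions have the same least period $T_\beta$, and they change sign after half a period. By the coarea formula $T_\beta$ is the area of $\{H\le1\}$, which is continuous in $\beta$.

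We can thus choose a large $k\in\N$ of the right parity, and then $\beta$, so that $L=kT_\beta/2$ satisfies $(-1)^ke^{-\beta L}=\theta$. Then {\em every} solution of \eqref{ode} satisfies
\begin{equation}\label{transformer}
u(L)=\theta u(0),\qquad v(L)=v(0)/\theta.
\end{equation}

{\em Step 2: detuning.} Let $\delta\ne0$ be small, of either sign, and let
\[\Phi(x)=\frac{{\rm sgn}\,\delta}{p}\,|x_2/\theta-x_1|^p.\]
Given $\eps>0$, we claim that for small $|\delta|$ every non-zero solution of \eqref{ode} satisfies
\begin{equation}\label{detune}
x:=(u(-\delta),u(L))\ne0,\qquad \big||\delta|^{p-1}(-v(-\delta),v(L))-\nabla\Phi(x)\big|\le\frac\eps2|x|^{p-1}.
\end{equation}
Indeed, on $[-1,0]$ the functions $\tilde u(y)=u(\delta y)$ and $\tilde v(y)=J(\delta)v(\delta y)$ solve
\[\tilde v=e^{p\beta\delta y}J(\tilde u'),\qquad \tilde v'=-|\delta|^pe^{p\beta\delta y}J(\tilde u).\]
Normalize them by $\max(|\tilde u|^{p-1}+|\tilde v|)=1$. As $\delta\to0$, they converge uniformly along subsequences to a non-zero pair in which $\tilde u$ is affine and $\tilde v\equiv J(\tilde u(0)-\tilde u(-1))$. By \eqref{transformer},
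\[x=(\tilde u(-1),\theta\tilde u(0)),\qquad |\delta|^{p-1}(-v(-\delta),v(L))=({\rm sgn}\,\delta)\,(-\tilde v(-1),\tilde v(0)/\theta),\]
and \eqref{detune} follows. We fix such a $\delta$.

{\em Step 3: discretization.} Set $h=(L+\delta)/l$ and $w_j=e^{p\beta(jh-\delta)}$, and consider the network
\[E_l(u_0,\dots,u_l)=\frac hp\sum_{j=0}^{l-1}w_j\Big(\Big|\frac{u_{j+1}-u_j}{h}\Big|^p-|u_j|^p\Big),\]
with $x=(u_0,u_l)$ and $t=(u_1,\dots,u_{l-1})$. With $v_j=w_jJ((u_{j+1}-u_j)/h)$, the condition $\nabla_tE_l=0$ reads $v_j-v_{j-1}=-hw_jJ(u_j)$, while
\[\nabla_xE_l=(-v_0-hw_0J(u_0),\,v_{l-1}).\]
Normalize a non-zero solution by $\max|u_j|^{p-1}+\max|v_j|=1$. The piecewise affine interpolants of $(u_j)$ and $(v_j)$ are equi-Lipschitz. So, as $l\to\infty$, they converge uniformly along subsequences to a non-zero solution of \eqref{ode} on $[-\delta,L]$. By \eqref{detune}, $|\delta|^{p-1}E_l$ is an $\eps$-model of $\Phi$ for large $l$.
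\end{proof}

\begin{lem}\label{ridge}
For every linear form $\ell$ on $\R^d$, both functions $\pm|\ell|^p$ are realizable.
\end{lem}
\begin{proof}
Call a form {\em good} if it has this property. By Lemma~\ref{line}, forms in at most two variables are good. Let the network $E(x_1,x_2,t)$ be an $\eps$-model of $\pm|x_1+x_2|^p$, and subtract a new variable $x_3$ from each of its arguments. The resulting function is a $C\eps$-model of $\pm|x_1+x_2-2x_3|^p$. It is a real linear combination of $p$-th powers of differences of two variables, so it is realizable. By Lemma~\ref{closure}, $x_1+x_2-2x_3$ is good.

Next, let $t$ be a variable not occurring in the forms $\ell_1$, $\ell_2$. The function $\pm(|\ell_1+t|^p+|\ell_2-t|^p)$ is a $0$-model of $\pm2^{1-p}|\ell_1+\ell_2|^p$. Hence
\begin{equation}\label{glue}
\text{if $\ell_1+t$ and $\ell_2-t$ are good, then $\ell_1+\ell_2$ is good.}
\end{equation}
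When $\ell_2$ has one variable, \eqref{glue} lets us change any non-zero coefficient of a good form at will. So all forms in three variables are good. Using \eqref{glue} with $\ell_2$ in two variables, we conclude by induction on $d$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{3main}.}
We may assume that $d\ge2$ and, by density, that $\Phi$ is smooth off the origin. For $1<\alpha<2$, the cosine transform
\[T_\alpha\rho(x)=\int_{S^{d-1}}|\xi\cdot x|^\alpha\rho(\xi)\dd\xi\]
multiplies spherical harmonics of even degree $k$ by
\[c_{d,\alpha}(-1)^{k/2}\,\frac{\Gamma((k-\alpha)/2)}{\Gamma((k+d+\alpha)/2)}\ne0,\]
and is a topological automorphism of the space of even $C^\infty$ functions on $S^{d-1}$ (see {\sc Rubin} \cite{R}).

If $p<2$, then $\Phi=T_p\rho$ for some smooth $\rho$. The Riemann sums of this integral converge in $\HH_d$, and we conclude by Lemmas~\ref{closure} and~\ref{ridge}.

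If $p>2$, set $\Psi=|x|^p/p+\eta\Phi$ with $\eta$ small. Off the origin $\Psi$ has a positive definite Hessian. By the Implicit Function Theorem, its convex conjugate $\Psi^*$ tends to $|y|^{p'}/p'$ in $C^\infty(S^{d-1})$ as $\eta\to0$. So $\Psi^*=T_{p'}\rho$ with $\rho>0$, and $\Psi^*$ is a uniform limit, on the sphere, of functions $\frac1{p'}\sum_j|\xi_j\cdot y|^{p'}$ with the $\xi_j$ spanning $\R^d$. The conjugates of these functions are
\[\Theta(x)=\min\Big\{\frac1p\sum_j|\tau_j|^p:\ \sum_j\tau_j\xi_j=x\Big\}.\]
They converge to $\Psi$ locally uniformly and, being convex and differentiable, also in $\HH_d$. Parametrize the constraint as $\tau=Px+Qt$, with $P$, $Q$ linear and $Q$ injective. By strict convexity in $t$, the function $\pm\frac1p\sum_j|(Px+Qt)_j|^p$ is a $0$-model of $\pm\Theta$, and it is realizable by Lemma~\ref{ridge}. Thus $\pm\Psi$ are realizable for all small $\eta\ge0$. Since $\Phi=(\Psi-|x|^p/p)/\eta$, so is $\Phi$. \qed

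\section{A finite-dimensional counterexample}\label{finite}

Here we construct exceptional systems with a general energy $\Phi\in\HH_d$, which need not be a network.

\begin{thm}\label{4main}
For every $n\in\N$ there exist a function $g$ satisfying ${\bf H}_2$, with $g/J\in C^\infty(\R)$, and a finite $n$-exceptional system for which the set $M$ in $({\bf E}_2)$ is oddly homeomorphic to a sphere. Either alternative in ${\bf H}_2$ can be prescribed.
\end{thm}

The topological content lies in the following lemma: the index can change along a non-resonant path, if the path leaves the class of even functions.

\begin{lem}\label{path}
Let $d=2n+3$. There is a path $(\varphi_\tau)_{0\le\tau\le1}$ of non-resonant, positively $p$-homogeneous functions on $\R^d$, continuous in $C^1(S^{d-1})$, such that
\begin{itemize}
\item[$(i)$] $\varphi_0$ and $\varphi_1$ are even, and $\varphi_0>\varphi_1$ off the origin;
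\item[$(ii)$] $x_d\ne0$ on $Z(\varphi_0)$, and $\varphi_1<0$ on a great $n$-sphere $S_0\subset S^{d-1}$.
\end{itemize}
\end{lem}
\begin{proof}
In the unit sphere of $\R^{n+1}\times\R^{n+1}\times\R$ consider the round $n$-spheres
\begin{align*}
S_\alpha&=\{(\xi\cos\alpha,\ 0,\ \sin\alpha):|\xi|=1\},\\
S'_{\alpha,\beta}&=\{(\xi\cos\alpha\cos\beta,\ \xi\cos\alpha\sin\beta,\ -\sin\alpha):|\xi|=1\}.
\end{align*}
Let $\delta$ be the geodesic distance from their union. Set $h=\vartheta(\delta^2/\rho^2)$, where $\vartheta$ is smooth and non-decreasing, $\vartheta(t)=t-1$ for $t\le3/2$, and $\vartheta$ is constant for $t\ge2$. Move $(\alpha,\beta,\rho)$ along the polygonal line
\[\big(\tfrac14,0,\tfrac18\big)\to\big(\tfrac14,\tfrac\pi2,\tfrac18\big)\to\big(0,\tfrac\pi2,\tfrac18\big)\to\big(0,\tfrac\pi2,\tfrac12\big).\]
The two spheres are at distance at least $1/2$ on the first leg and at least $\pi/2$ on the others, and each has a tubular neighborhood of radius $\pi/2-\alpha$. So $\{\delta\le\sqrt2\rho\}$ always consists of two disjoint tubes. We obtain a path $(h_\tau)$ of smooth functions on $S^{d-1}$, each having $0$ as a regular value.

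Initially the spheres are exchanged by the antipodal map, and at the end both are great spheres, so $h_0$ and $h_1$ are even. The set $\{h_0\le0\}$ avoids $\{x_d=0\}$ and lies within distance $3/8$ of $S_0$, hence inside $\{h_1<0\}$. Therefore, near each point, some constant $w>0$ satisfies $wh_0>h_1$. A symmetric partition of unity gives a smooth even $w>0$ with $wh_0>h_1$ everywhere. We precede the path by the segment from $wh_0$ to $h_0$, and extend all the functions $p$-homogeneously.
\end{proof}

\noindent
{\em Proof of Theorem \ref{4main}.}
By approximation, we may assume that the path of Lemma~\ref{path} is piecewise affine in $\tau$. We extend it by constants to $\tau\in\R$. Our task is to reproduce it with a single function $g$, letting the amplitude play the role of $\tau$.

{\em Step 1: probes.} A {\em probe} is an odd $1$-homogeneous function $\ell:\R^d\to\R$, of class $C^1$ off the origin. Choose finitely many $\zeta_j\ge0$ in $C^1(S^{d-1})$, each supported in an open hemisphere, with $\sum\zeta_j^p=1$. For $w>0$ in $C^1(S^{d-1})$, the probes given on the sphere by
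\[\ell_j(x)=(\zeta_jw^{1/p})(x)-(\zeta_jw^{1/p})(-x)\]
satisfy $\sum(\ell_j^+)^p=w$. If $w$ is even, they also satisfy $\sum|\ell_j|^p=2w$. In particular, the functions $(\ell^+)^p$ span $C^1(S^{d-1})$. So, with $\bar\tau=\min\{\tau^+,1\}$, there are finitely many probes and Lipschitz functions $b_j$, vanishing outside $(0,1)$, such that
\[\varphi_0-\varphi_\tau=\bar\tau(\varphi_0-\varphi_1)+\sum_jb_j(\tau)(\ell_j^+)^p.\]
After rescaling the $\ell_j$ and the $b_j$, we have $\sum|\ell_j|^p<\varphi_0-\varphi_1$ on the sphere. Adding further probes, with $b_j=0$, we achieve equality. Then
\begin{equation}\label{probes}
\varphi_\tau=\varphi_0-\sum_j\big[a_{j,+}(\tau)(\ell_j^+)^p+a_{j,-}(\tau)(\ell_j^-)^p\big],
\end{equation}
where the $a_{j,\pm}$ are Lipschitz, equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$.

{\em Step 2: a single profile.} Let $S$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,-\delta]$ and to $1$ on $[\delta,\infty)$. For small $\delta$, the convolution $a_{j,\pm}*S'$ is uniformly close to $a_{j,\pm}$. For $\eta>0$, the function $\gamma(\sigma)=\frac\eta2e^{-\eta|\sigma|}$ is the fundamental solution of $\mathcal D=1-\eta^{-2}{\rm d}^2/{\rm d}\sigma^2$. Write $a_{j,\pm}=e_j\pm o_j$ and define
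\[\chi_\pm=\mathcal D(S\pm\eta^{-1}S'),\qquad \rho_{j,\pm}=\tfrac12\,\gamma*(e_j'\pm\eta\,o_j).\]
The functions $\chi_\pm$ are smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$, and
\begin{equation}\label{deconv}
\rho_{j,+}*\chi_\pm+\rho_{j,-}*\chi_\mp=e_j'*S\pm o_j*S'=a_{j,\pm}*S'.
\end{equation}
Since $e_j'$ and $o_j$ are supported in $[0,1]$ and $\int e_j'=1$, we have $\rho_{j,\pm}=(\frac12+O(\eta))\gamma$ uniformly on $\R$. We fix $\eta$ so small that all $\rho_{j,\pm}$ are positive. Set
\[P(\tau,t)=\chi_+(\tau)(t^+)^p+\chi_-(\tau)(t^-)^p.\]
By \eqref{deconv}, the $j$-th bracket in \eqref{probes} is close in $C^1(S^{d-1})$, uniformly in $\tau$, to
\[\int_\R\big[\rho_{j,+}(\sigma)P(\tau-\sigma,\ell_j)+\rho_{j,-}(\sigma)P(\tau-\sigma,-\ell_j)\big]\dd\sigma.\]
As $\chi_\pm$ are bounded and uniformly continuous, these integrals are approximated by finite sums, again uniformly in $\tau$. We obtain probes $\ell_1,\dots,\ell_l$ and numbers $w_k>0$, $\sigma_k\in\R$ such that
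\[\psi_\tau=\varphi_0-\sum_{k=1}^lw_kP(\tau-\sigma_k,\ell_k)\]
is as close as we wish to $\varphi_\tau$. In particular, $|\nabla\psi_\tau|\ge c$ on $S^{d-1}$ for all $\tau\in\R$, and $\varphi_0-\sum w_k|\ell_k|^p<0$ on $S_0$.

{\em Step 3: the nonlinearity.} For small $\eps\ne0$ let
\[g(t)=\chi_\pm(\eps\log|t|)\,J(t)\quad\text{for $\pm t>0$},\qquad g(0)=0.\]
Then $g/J$ extends smoothly to $\R$ and ${\bf H}_2$ holds, the alternative being decided by the sign of $\eps$. Set $L_k=e^{-\sigma_k/\eps}\ell_k$ and $m_k=pw_ke^{p\sigma_k/\eps}$. For $r=e^{\tau/\eps}$, at the points of $S^{d-1}$ where $\pm\ell_k>0$ we have
\[m_kg_r(L_k)\nabla L_k=pw_k\,\chi_\pm(\tau-\sigma_k+\eps\log|\ell_k|)\,J(\ell_k)\nabla\ell_k.\]
This differs from $w_k\nabla[P(\tau-\sigma_k,\ell_k)]$ by at most $C|\eps|\,|\ell_k|^{p-1}\big|\log|\ell_k|\big|\le C|\eps|$, and both vanish where $\ell_k=0$. So we can fix $\eps$ such that
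\begin{equation}\label{reduced}
\Big|\nabla\varphi_0(x)-\sum_km_kg_r(L_k(x))\nabla L_k(x)\Big|\ge c|x|^{p-1}
\end{equation}
for $|x|=1$ and $0<r<\infty$. By scaling and continuity, this holds for all $x\ne0$ and $r\in[0,\infty]$.

{\em Step 4: the system.} Let $\Gamma\subset\R^d\times\R^l$ be the graph of $L=(L_1,\dots,L_l)$. Interpolating between $\sum_k|y_k-L_k(x)|^p$ and $|y|^p$ in a narrow cone around $\{x=0\}$, we get $\Pi\in\HH_{d+l}$ which is positive off $\Gamma$ and equals $\sum_k|y_k-L_k(x)|^p$ near $\Gamma\setminus\{0\}$. Consider
\[\Phi(x,y)=\varphi_0(x)+K\,\Pi(x,y),\]
with mass $m_k$ on $y_k$ and no mass on $x$. Suppose that \eqref{sys} has solutions of norm one for a sequence $K\to\infty$. Euler's identity gives $K\Pi\le C$, so they approach $\Gamma$. There $\nabla_x\Pi=-\sum_k\partial_{y_k}\Pi\,\nabla L_k$, and the equations yield
\[\nabla\varphi_0(x)=\sum_km_kg_r(y_k)\nabla L_k(x).\]
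In the limit this contradicts \eqref{reduced}. Hence $({\bf E}_1)$ holds for large $K$.

As $K\to\infty$, the set $Z(\Phi)$ accumulates on $\Gamma\cap\{\varphi_0\le0\}$. So for large $K$ the odd function $x_d$ does not vanish on it, and $i(Z(\Phi))\le1$. On the graph $M$ of $L$ over $S_0$ we have $\widehat\Phi=\varphi_0-\sum w_k|\ell_k|^p<0$, and $i(M)=n+1$. This is $({\bf E}_2)$. \qed

\section{From networks to perforated balls}\label{transfer}

A {\em perforated ball} is an open ball from which finitely many disjoint closed balls, contained in it, have been removed. We fix $g$ satisfying ${\bf H}_2$, and we restrict the dimension as follows:
\begin{itemize}
\item[${\bf H}_5$] $N\ge3$, $N>sp$ and $N>1+(1-s)p$.
\end{itemize}
This holds for all $s\in(0,1)$ when $N\ge p+1$. Our goal is the following transfer principle.

\begin{thm}\label{5main}
Let $p\ne2$ and ${\bf H}_5$ hold. Assume that there is a finite $n$-exceptional system $(\Phi,m)$ whose set $M$ is oddly homeomorphic to a sphere. Then there exists $\kappa>0$ with the following property: for every large $\mu$ there is a perforated ball $\Omega\subset\R^N$ such that the system
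\[E(u)=\frac1p\big(\|u\|^p-\mu\|u\|_p^p\big)\quad(u\in X(\Omega)),\qquad m=\kappa\dd x,\]
is $n$-exceptional.
\end{thm}

We pass successively to a network, to a network with the kernel $|x-y|^{-\nu}$, to a union of balls with a potential, and to a perforated ball.

\begin{lem}\label{tonet}
If $p\ne2$ and $(\Phi,m)$ is as in Theorem~\ref{5main}, then there is an $n$-exceptional network all of whose conductances and masses are positive.
\end{lem}
\begin{proof}
By Theorem~\ref{3main}, some network $E(x,t)$ is an $\eps$-model of $\Phi$. We keep the masses on $x$ and put no mass on $t$. For small $\eps$, condition $({\bf E}_1)$ follows from \eqref{margin} for $\Phi$.

Set $H(t)=E(0,t)$, and consider the functions $E(\theta x,t)+(1-\theta^p)\Phi(x)$ for $0\le\theta\le1$. Where the $t$-gradient vanishes, the $x$-gradient is within $\eps|x|^{p-1}$ of $\nabla\Phi(x)$. So a critical point has $x=0$, and then $t=0$. The same applies to $\widehat E$ and $\widehat\Phi$. Writing $\Phi\oplus H$ for $\Phi(x)+H(t)$, we get from Lemma~\ref{locconst}
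\[i(Z(E))=i(Z(\Phi\oplus H)),\qquad i(Z(\widehat E))=i(Z(\widehat\Phi\oplus H)).\]
For small $\eta>0$, the first number is also the index of $\{\Phi\oplus H\le-2\eta\}$ in the unit sphere. This set is covered by $\{\Phi(x)\le-\eta\}$ and $\{H(t)\le-\eta\}$, so
\[i(Z(E))\le i(Z(\Phi))+i(Z(H)).\]
On the other hand, the join of the sphere $M$ with $Z(H)$ maps oddly into $Z(\widehat\Phi\oplus H)$. This join is the $i(M)$-fold suspension of $Z(H)$, so
\[i(Z(\widehat E))\ge i(M)+i(Z(H))\ge i(Z(E))+n.\]
By Lemma~\ref{locconst} the network is $n$-exceptional, and it remains so after a small increase of all conductances and masses.
\end{proof}

\begin{lem}\label{wires}
Under the assumptions of Theorem~\ref{5main}, there is an $n$-exceptional network with
\begin{equation}\label{riesz}
c_{jk}=w_jw_k|z_j-z_k|^{-\nu},\qquad m_j=\kappa_0w_j,
\end{equation}
for some distinct points $z_j\in\R^N$ and some numbers $w_j,\kappa_0>0$.
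\end{lem}
\begin{proof}
Let $(E,m)$, written as in \eqref{net}, be given by Lemma~\ref{tonet}. We replace each vertex with a long discrete star. Choose points $P_j\in\R^3\subset\R^N$ in general position, so that the segments $P_jP_k$ meet only at common endpoints. By ${\bf H}_5$ there is $a$ with $p-1<a<\nu-2$. For large $R$ set
\[\eps=R^{-a},\qquad L_{jk}=b_{jk}R^{a/(\nu-2)},\]
with constants $b_{jk}=b_{kj}>0$ to be chosen. Note that $1\ll L_{jk}\ll R$. Let $T_j$ consist of the points
\[RP_j+l\,\frac{P_k-P_j}{|P_k-P_j|},\qquad k\ne j,\quad l\in\Z,\quad 0\le l\le\tfrac12R|P_k-P_j|-L_{jk}.\]
Give each $z\in T_j$ the weight $w_z=Rm_j/\#T_j$, which has a positive limit as $R\to\infty$, and put $c_{zz'}=w_zw_{z'}|z-z'|^{-\nu}$.

Let $j\ne k$. Points $z\in T_j$ and $z'\in T_k$ are at distance at least $cR$, unless both lie on the segment from $RP_j$ to $RP_k$. Therefore
\begin{align*}
\sum_{z\in T_j,\,z'\in T_k}|z-z'|^{-\nu}&=(1+o(1))\sum_{l,l'\ge0}(2L_{jk}+l+l')^{-\nu}+O(R^{2-\nu})\\
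&=\Big(\frac{(2b_{jk})^{2-\nu}}{(\nu-1)(\nu-2)}+o(1)\Big)\eps.
\end{align*}
So we can choose the $b_{jk}$ in such a way that
\begin{equation}\label{links}
\frac1\eps\sum_{z\in T_j,\,z'\in T_k}c_{zz'}\to c_{jk}\quad\text{as $R\to\infty$}.
\end{equation}
On $\bigcup T_j$ consider the network
\[E_R(u)=\frac1p\sum_{\{z,z'\}}c_{zz'}|u_z-u_{z'}|^p+\frac\eps p\sum_j\frac{V_j}{\#T_j}\sum_{z\in T_j}|u_z|^p,\]
with mass $\eps m_j/\#T_j=(\eps/R)w_z$ at $z\in T_j$. It has the form \eqref{riesz}.

Let $\max|u_z|=1$, and assume that $u$ solves \eqref{sys} or that $E_R(u)\le0$. In both cases $\sum c_{zz'}|u_z-u_{z'}|^p\le C\eps$. Any two points of $T_j$ are joined by at most $CR$ steps of unit length, so H\"older's inequality gives
\[\big({\rm osc}_{T_j}u\big)^p\le CR^{p-1}\eps\to0.\]
Thus, along a subsequence, $u$ tends uniformly on each $T_j$ to a constant $x_j$, and $x\ne0$.

If $u$ solves \eqref{sys}, we add the equations over $T_j$ and divide by $\eps$. The interactions inside $T_j$ cancel, and by \eqref{links} the limit is $\partial_jE(x)=m_jg_r(x_j)$ for some $r\in[0,\infty]$. This is impossible, so $({\bf E}_1)$ holds for large $R$.

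If $E_R(u)\le0$, then $E(x)\le0$ by \eqref{links}. Lemma~\ref{usc}, applied to the averages of $u/\max|u|$ over the stars, gives $i(Z(E_R))\le i(Z(E))$. Finally, if $u=x_j$ on each $T_j$, then $\widehat E_R(u)/\eps\to\widehat E(x)$ uniformly for $x$ in compact sets. This proves $({\bf E}_2)$.
\end{proof}

Next, each point $z_j$ will become a ball carrying an almost constant ground state. Given a ball $B$ and a large $\Lambda$, let $\phi$ minimize
\[\frac{\|u\|^p}{p}+\Lambda\int_B\Big(\frac{|u|^{p+1}}{p+1}-\frac{|u|^p}{p}\Big)\dd x\]
on $X(B)$. By truncation we may take $0\le\phi\le1$. The integrand is least only at $|u|=1$, so comparison with fixed test functions shows that $\phi\to1$ in measure as $\Lambda\to\infty$. We have
\[A(\phi)=WJ(\phi),\qquad W=\Lambda(1-\phi)\ge0.\]
By Proposition~\ref{known}, $\phi$ is continuous on $\overline B$ and positive a.e.\ in $B$. Moreover, for all $u\in X(B)$,
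\begin{equation}\label{ground}
\QQ(u):=\|u\|^p-\int_BW|u|^p\dd x\ge0,\quad\text{with equality exactly when $u\in\R\phi$.}
\end{equation}
To see this, test the equation with $\min\{|u|,l\}^p/(\phi+\delta)^{p-1}$, and let $\delta\to0$ and $l\to\infty$. By Fatou's lemma, $\QQ(|u|)$ dominates the integral over $B\times B$ of the defect in Picone's inequality, which vanishes only if $|u|\in\R\phi$. Besides, $\QQ(u)\ge\QQ(|u|)$, strictly if $u$ changes sign.

For $p\ne2$ we cannot appeal to the linear Fredholm alternative for $\QQ$. The next lemma recovers the orthogonality condition in the two cases that we need.

\begin{lem}\label{fredholm}
Let $u_l\in X(B)$ solve $A(u_l)=WJ(u_l)+\eps_lh_l$, with $\eps_l\to0^+$. Assume that $u_l\to a\phi$ and $h_l\to h\in L^\infty(B)$ uniformly. If $a\ne0$, or if $h$ is constant, then $\int_Bh\phi\dd x=0$.
\end{lem}
\begin{proof}
If $u_l>0$ a.e.\ in $B$, we test with $\phi^p/(u_l+\delta)^{p-1}$. Picone's inequality and $\QQ(\phi)=0$ give
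\begin{equation}\label{picone}
\limsup_{\delta\to0}\int_B\frac{h_l\,\phi^p}{(u_l+\delta)^{p-1}}\dd x\le0.
\end{equation}

Suppose first that $h$ is a non-zero constant, say positive. For large $l$ we have $h_l>0$, and testing with $-u_l^-$ gives $\QQ(u_l^-)\le-\eps_l\int h_lu_l^-$. So $u_l\ge0$, and then $u_l>0$ a.e.\ by Proposition~\ref{known}$(iii)$. This contradicts \eqref{picone}.

Suppose now that $a\ne0$, say $a>0$. Let $v=a\phi/2$ and $w=(v-u_l)^+$. Since $\|w\|_\infty\to0$, we have
\[\langle A(v)-A(u_l),w\rangle=\int_B\big(W(J(v)-J(u_l))-\eps_lh_l\big)w\dd x\le o(1)\int_Bw\dd x.\]
The left-hand side is the integral of the non-negative function
\[\big[J(v(x)-v(y))-J(u_l(x)-u_l(y))\big]\,(w(x)-w(y))\,|x-y|^{-\nu}.\]
For large $l$ we have $u_l-v\ge c$ on the set $F=\{\phi\ge\frac12\max\phi\}$. If $w(x)>0$ and $y\in F$, the two arguments of $J$ are bounded and differ by at least $c$. So the left-hand side is at least $c\int_Bw\dd x$, with $c$ independent of $l$. We conclude that $w=0$, i.e., $u_l\ge a\phi/2$, for large $l$.

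Now dominated convergence in \eqref{picone}, first as $\delta\to0$ and then as $l\to\infty$, gives $\int h\phi\le0$. The opposite inequality follows from $\eps_l\int h_lu_l=\QQ(u_l)\ge0$.
\end{proof}

\begin{lem}\label{rooms}
Under the assumptions of Theorem~\ref{5main}, there is an $n$-exceptional nonlocal system on a finite union $D$ of balls with disjoint closures.
\end{lem}
\begin{proof}
Let $(E,m)$ be the network of Lemma~\ref{wires}, with potentials $V_j$, and let $M$ be its set from $({\bf E}_2)$. Let $B_j$ be the ball of volume $w_j$ centered at the origin, and define $\phi_j$, $W_j$, $\QQ_j$ as above. For a vector $a=(a_j)$, $r\in[0,\infty]$ and $x\in B_j$ set
\begin{align*}
\widetilde E(a)&=\frac1p\sum_{j<k}\int_{B_j}\int_{B_k}\frac{|a_j\phi_j(x)-a_k\phi_k(y)|^p}{|z_j-z_k|^\nu}\dd y\dd x+\frac1p\sum_j\frac{V_j}{w_j}\|a_j\phi_j\|_p^p,\\
h_j(x)&=\kappa_0g_r(a_j\phi_j(x))-\frac{V_j}{w_j}J(a_j\phi_j(x))-\sum_{k\ne j}\int_{B_k}\frac{J(a_j\phi_j(x)-a_k\phi_k(y))}{|z_j-z_k|^\nu}\dd y.
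\end{align*}
As $\Lambda\to\infty$, \eqref{riesz} gives $\widetilde E(a)\to E(a)$ and $\int h_j\phi_j\to m_jg_r(a_j)-\partial_jE(a)$, uniformly for $|a|=1$ and $r\in[0,\infty]$. Hence we can fix $\Lambda$ so that:
\begin{itemize}
\item[$(a)$] for $a\ne0$ and any $r$, the numbers $\int_{B_j}h_j\phi_j\dd x$ do not all vanish;
\item[$(b)$] $i(Z(\widetilde E))\le i(Z(E))$, and $\widetilde E(a)<\frac{\kappa_0}p\sum_j\|a_j\phi_j\|_p^p$ on $M$.
\end{itemize}
For large $R$ let $D=\bigcup_j(Rz_j+B_j)$ and $\eps=2R^{-\nu}$. We identify $u\in X(D)$ with the family of its translated restrictions $u_j\in X(B_j)$, and we write
\[K_{jk}(x,y)=\big|z_j-z_k+(x-y)/R\big|^{-\nu}.\]
Since the balls are disjoint,
\[\|u\|^p=\sum_j\|u_j\|^p+\eps\sum_{j<k}\int_{B_j}\int_{B_k}\big(|u_j(x)-u_k(y)|^p-|u_j(x)|^p-|u_k(y)|^p\big)K_{jk}\dd y\dd x.\]
We take the measure $\eps\kappa_0\dd x$ and, on the $j$-th ball, the potential
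\[V=-W_j+\eps\frac{V_j}{w_j}+\eps\sum_{k\ne j}\int_{B_k}K_{jk}(\cdot,y)\dd y.\]
The energy $E_R$ of this system satisfies
\begin{equation}\label{split}
pE_R(u)=\sum_j\QQ_j(u_j)+\eps\sum_{j<k}\int_{B_j}\int_{B_k}|u_j(x)-u_k(y)|^pK_{jk}\dd y\dd x+\eps\sum_j\frac{V_j}{w_j}\|u_j\|_p^p.
\end{equation}
Accordingly, \eqref{sys} reads $A(u_j)=W_jJ(u_j)+\eps h_j^R$ in $B_j$, where
\[h_j^R(x)=\kappa_0g_r(u_j(x))-\frac{V_j}{w_j}J(u_j(x))-\sum_{k\ne j}\int_{B_k}J(u_j(x)-u_k(y))K_{jk}\dd y.\]

Suppose that there are non-zero solutions for a sequence $R\to\infty$. By Proposition~\ref{known}$(i)$ we may normalize them by $\|u\|_\infty=1$. By Proposition~\ref{known}$(ii)$, along a subsequence each $u_j$ converges uniformly, and $r$ converges in $[0,\infty]$. Since $\QQ_j(u_j)=\eps\int h_j^Ru_j\to0$, \eqref{ground} shows that $u_j\to a_j\phi_j$ for some $a\ne0$. Hence $h_j^R\to h_j$ uniformly. Now observe that {\em $h_j$ is constant whenever $a_j=0$}. So Lemma~\ref{fredholm} applies in every ball and contradicts $(a)$. This proves $({\bf E}_1)$ for large $R$.

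If $u\in Z(E_R)$, then \eqref{split} gives $\sum\QQ_j(u_j)\le C\eps$. So, along a subsequence, $u_j\to a_j\phi_j$ in $L^p$ with $a\ne0$. Dropping the terms $\QQ_j$ and dividing by $\eps$, we find $\widetilde E(a)\le0$. Lemma~\ref{usc}, applied to $u\mapsto(\int u_j/\int\phi_j)_j$, yields $i(Z(E_R))\le i(Z(\widetilde E))$. Finally, by \eqref{split} and $(b)$, for large $R$ we have $\widehat E_R<0$ on $\{(a_j\phi_j)_j:a\in M\}$. So $({\bf E}_2)$ holds.
\end{proof}

It remains to remove the potential. Fix a ball $\BB$ and numbers $\mu,\kappa>0$. For a smooth open set $D\subset\BB$ and $0\le U\in C(\overline D)$, define on $L^p(\BB)$
\[F_{D,U}(u)=\|u\|^p+\int_DU|u|^p\dd x\ \ \text{if $u\in X(D)$},\qquad F_{D,U}(u)=\infty\ \ \text{otherwise}.\]
To $F=F_{D,U}$ we attach the system with energy $(F(u)-\mu\|u\|_p^p)/p$ and measure $\kappa\dd x$. We say that $F_l=F_{D_l,U_l}$ {\em converges} to $F$ if:
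\begin{itemize}
\item[$(\Gamma_1)$] $\liminf F_l(u_l)\ge F(u)$ whenever $u_l\to u$ in $L^p(\BB)$;
\item[$(\Gamma_2)$] for every $\eta>0$ there are linear maps $R_l:C^\infty_c(D)\to X(D_l)$ such that, for all $u$, $R_lu\to u$ in $L^p(\BB)$ and $\limsup F_l(R_lu)\le(1+\eta)F(u)$.
\end{itemize}

\begin{lem}\label{gamma}
If $F_l$ converges to $F$ and the system of $F$ is $n$-exceptional, then so is the system of $F_l$ for large $l$.
\end{lem}
\begin{proof}
Suppose that, along a subsequence, the $l$-th system has a solution $u_l$ with $\|u_l\|_p=1$ and parameter $r_l$. Then $F_l(u_l)\le C$, so we may assume that $u_l\to u\ne0$ in $L^p(\BB)$ and $r_l\to r$. Thus
\[f_l:=\mu J(u_l)+\kappa g_{r_l}(u_l)\to f:=\mu J(u)+\kappa g_r(u)\quad\text{in $L^{p'}(\BB)$}.\]
By convexity, $u_l$ minimizes $v\mapsto F_l(v)/p-\int f_lv$. By $(\Gamma_1)$, $(\Gamma_2)$ and density, $u$ minimizes $v\mapsto F(v)/p-\int fv$. So $u$ solves \eqref{sys} for the limit system, a contradiction. This proves $({\bf E}_1)$.

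Let $E_l$, $E$ be the energies. By $(\Gamma_1)$ and Lemma~\ref{usc}, $i(Z(E_l))\le i(Z(E))$ for large $l$. Approximating a basis of the span of $M$, we may assume that $M$ lies in a finite-dimensional space $Y\subset C^\infty_c(D)$. The seminorms $F_l(R_l\,\cdot)^{1/p}$ are pointwise bounded on $Y$, hence equi-Lipschitz, so $(\Gamma_2)$ holds uniformly on $M$. For small $\eta$ and large $l$ we get $\widehat E_l<0$ on $R_l(M)$, a set whose index is at least $i(M)$.
\end{proof}

The following result is of the type proved in \cite{CiM,CM,F}. We include a proof in the form that we need.

\begin{lem}\label{holes}
Let $N\ge2$, $sp<N$, and let $U\in C(\overline\BB)$ be positive. There are perforated balls $\Omega_l\subset\BB$ such that $F_{\Omega_l,0}$ converges to $F_{\BB,U}$.
\end{lem}
\begin{proof}
Let $p_s^*=Np/(N-sp)$, let $B_1$ be the unit ball, and set
\[\gamma=\inf\{\|v\|^p:\ v\in L^{p_s^*}(\R^N),\ v=1\text{ on }B_1\}.\]
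We have $\gamma>0$ by the Sobolev inequality. By truncation, dilation, cut-off and mollification, the infimum may be taken over $C^\infty_c(\R^N)$. Let $h=1/l$, and consider the cubes $Q$ of the grid of side $h$ whose closure lies in $\BB$. If $x_Q$ is the center of $Q$, define $\rho_Q$ by
\[\gamma\rho_Q^{N-sp}=U(x_Q)h^N.\]
All these radii are comparable to $\rho=h^{N/(N-sp)}=o(h)$. Let $\Omega_l=\BB\setminus\bigcup_Q\overline B_{\rho_Q}(x_Q)$.

We prove $(\Gamma_1)$. Denote by $[v]_Q$ the Gagliardo seminorm on a cube $Q$, and by $v_Q$ the mean value. Given $\eta>0$, we claim that
\begin{equation}\label{cap}
[v]_Q^p\ge(1-\eta)\gamma|v_Q|^p
\end{equation}
for all sufficiently large cubes $Q$ centered at $0$ and all $v$ vanishing on $B_1$. Otherwise, we find cubes exhausting $\R^N$ and functions with mean $1$ violating \eqref{cap}. By the scale-invariant Sobolev--Poincar\'e inequality, the functions $1-v$ are bounded in $L^{p_s^*}(Q)$. A subsequence converges a.e., and by Fatou's lemma the limit contradicts the definition of $\gamma$.

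Now let $u_l\in X(\Omega_l)$ and $u_l\to u$ in $L^p$. Rescaling \eqref{cap}, for large $l$ we get
\[\|u_l\|^p\ge(1-\eta)\sum_QU(x_Q)h^N|(u_l)_Q|^p+\int_{\{|x-y|>\sqrt Nh\}}\frac{|u_l(x)-u_l(y)|^p}{|x-y|^\nu}\dd x\dd y.\]
The sum tends to $\int U|u|^p$, and Fatou's lemma applies to the integral. This gives $(\Gamma_1)$.

We prove $(\Gamma_2)$. Choose $\zeta\in C^\infty_c(\R^N)$ with $\zeta=1$ on $B_1$ and $\|\zeta\|^p\le(1+\eta)\gamma$, and put $\zeta_Q=\zeta((\cdot-x_Q)/\rho_Q)$. For large $l$ these functions have disjoint supports. Given $u\in C^\infty_c(\BB)$, let $v_l=u\sum_Q\zeta_Q$ and $R_lu=u-v_l\in X(\Omega_l)$. Then $v_l\to0$ in $L^p$. By scaling,
\[\|u\zeta_Q\|\le\rho_Q^{(N-sp)/p}\big(|u(x_Q)|\,\|\zeta\|+C\rho\big).\]
The interaction of different cubes is estimated by
\[\|v_l\|^p-\sum_Q\|u\zeta_Q\|^p\le C\rho^{2N}\sum_{Q\ne Q'}|x_Q-x_{Q'}|^{-\nu}\le C\rho^{2N}h^{-N-\nu}=C(\rho^2/h)^{sp}\to0.\]
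Hence $\limsup\|v_l\|^p\le(1+\eta)\int U|u|^p$. Finally, the Brezis--Lieb lemma, applied to difference quotients, gives $\|R_lu\|^p=\|u\|^p+\|v_l\|^p+o(1)$.
\end{proof}

\noindent
{\em Proof of Theorem \ref{5main}.}
Let $D$, $V$ and $\kappa\dd x$ be the data of the system in Lemma~\ref{rooms}. Choose a ball $\BB\supset\overline D$, extend $V$ continuously to $\overline\BB$, and let $\mu>\max|V|$. The system of $F_{D,V+\mu}$ is the one just mentioned, so it is $n$-exceptional. With $U_l=V+\mu+l\,{\rm dist}(\cdot,D)$, the functionals $F_{\BB,U_l}$ converge to $F_{D,V+\mu}$, the maps $R_l$ being the identity. By Lemma~\ref{gamma}, the system of $F_{\BB,U}$ is $n$-exceptional for some positive continuous $U$. By Lemmas~\ref{holes} and~\ref{gamma}, so is the system of $F_{\Omega,0}$ for some perforated ball $\Omega$. \qed

\section{Failure of the Amann--Zehnder theorem}\label{failure}

We can now answer the question raised in the Introduction.

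\begin{thm}\label{6main}
Let $p\in(1,\infty)\setminus\{2\}$, $s\in(0,1)$, and let $N\ge p+1$ or, more generally, let ${\bf H}_5$ hold. For all $n\in\N$ and $\eta>0$ there exist a perforated ball $\Omega\subset\R^N$, numbers $0<\mu<\lambda$ and a function $q\in C^\infty(\R)$ such that:
\begin{itemize}
\item[$(i)$] $q(t)=\mu$ for small $|t|$, and $q(t)=\lambda$ for large $|t|$;
\item[$(ii)$] $f(t)=q(t)|t|^{p-2}t$ is strictly increasing, and $|q-\mu|\le\eta\mu$ on $\R$;
\item[$(iii)$] $\mu,\lambda\notin\sigma(s,p)$, and $\mu<\lambda_{k+1}\le\dots\le\lambda_{k+n}<\lambda$ for some $k$;
\item[$(iv)$] problem \eqref{prob} has only the zero solution.
\end{itemize}
The same statement holds with $\mu$ and $\lambda$ exchanged in $(i)$.
\end{thm}
\begin{proof}
Take $g$ from Theorem~\ref{4main}, and then $\kappa$, $\mu$, $\Omega$ and $E$ from Theorem~\ref{5main}. Set $q=\mu+\kappa g/J$ and $\lambda=\mu+\kappa$. The two alternatives in ${\bf H}_2$ give the two versions of $(i)$. The functions $q-\mu$ and $tq'(t)$ are bounded and independent of $\mu$, so $(ii)$ holds if $\mu$ is large. Condition $({\bf E}_1)$ for $r=1$ is $(iv)$, and for $r=0,\infty$ it says that $\mu,\lambda\notin\sigma(s,p)$.

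Let $k=i(Z(E))$. A symmetric set on which $\|u\|^p\le\mu\|u\|_p^p$ maps oddly and continuously into $Z(E)$. So \eqref{minimax} gives $\lambda_{k+1}\ge\mu$, and the inequality is strict since $\mu\notin\sigma(s,p)$. On the compact set $M$ of $({\bf E}_2)$ we have $\|u\|^p<\lambda\|u\|_p^p$, and $i(M)\ge k+n$. Hence $\lambda_{k+n}<\lambda$.
\end{proof}

The networks of Lemma~\ref{tonet} also give a counterexample for the classical $p$-Laplacian. We consider
\begin{equation}\label{neumann}
\begin{cases}
-{\rm div}(|\nabla u|^{p-2}\nabla u)=f(u) & \text{in $\Omega$}\\
\partial u/\partial{\bf n}=0 & \text{on $\partial\Omega$,}
\end{cases}
\end{equation}
in the weak sense. Its variational eigenvalues are defined as in \eqref{minimax}, with the quotient $\|\nabla u\|_p^p/\|u\|_p^p$ on $W^{1,p}(\Omega)$.

\begin{thm}\label{6neu}
For all $p\in(1,\infty)\setminus\{2\}$ and $N\ge3$, the conclusions of Theorem~\ref{6main} hold for problem \eqref{neumann} and its spectrum, with $\Omega$ a bounded Lipschitz domain.
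\end{thm}
\begin{proof}
Let $(E,m)$ be the network given by Theorem~\ref{4main} and Lemma~\ref{tonet}, with vertices $1,\dots,d$ and set $M$. We first trade its potential for a heavy vertex. Fix $\mu$ so large that $c_{0j}:=V_j+\mu m_j>0$ for all $j$, that $|\mu J(t)+g_r(t)|\ge|t|^{p-1}$, and that $(ii)$ holds for $\mu+g/J$. Add a vertex $0$ of mass $m_0$, and set
\[E_0(x_0,x)=\frac1p\sum_{0\le j<k\le d}c_{jk}|x_j-x_k|^p-\frac\mu p\sum_{j=0}^dm_j|x_j|^p.\]
Then $E_0(0,x)=E(x)$. A solution of \eqref{sys} of norm one satisfies $|x_0|^{p-1}\le C/m_0$, so $({\bf E}_1)$ holds for large $m_0$ by \eqref{margin}. Since $Z(E_0)\cap\{x_0=0\}=Z(E)$, continuity and subadditivity of the index give $i(Z(E_0))\le i(Z(E))+1$. For large $m_0$ we also have $\widehat E_0<0$ on the suspension of $M$ in the direction $x_0$. So the new system is $n$-exceptional.

Take balls $B_0,\dots,B_d$ of volumes $m_j$, with centers $P_j$ in general position and far apart. We may assume that the segments $P_jP_k$ meet only at endpoints and stay away from all the other balls. Let $L_{jk}={\rm dist}(B_j,B_k)$. For small $\eps$, let $\Omega$ be the union of the balls and of circular cylinders with axes $P_jP_k$ and cross-sections of measure $\eps c_{jk}L_{jk}^{p-1}$. Their radii are comparable to $\rho=\eps^{1/(N-1)}$. Set
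\[F_\eps(u)=\frac1\eps\int_\Omega|\nabla u|^p\dd x,\qquad F(x)=\sum_{j<k}c_{jk}|x_j-x_k|^p.\]

Suppose that $\|u\|_p=1$ and $F_\eps(u)\le C$ as $\eps\to0$. Along a subsequence, $u$ tends to a constant $x_j$ in each $L^p(B_j)$. Let $\bar u$ be the mean of $u$ over the cross-sections of one cylinder. By Jensen's inequality, $\bar u'$ is bounded in $L^p$. Consider a piece of the cylinder of length $\rho$ around a fixed interior point of $B_j$. By Poincar\'e's inequality on a chain of dyadic balls, the mean of $u$ over this piece differs from its mean over $B_j$ by at most
\[C|\log\rho|\,\big(\rho^{1-N/p}+1\big)\|\nabla u\|_p\le C|\log\rho|\,\big(\rho^{1-1/p}+\rho^{(N-1)/p}\big)\to0.\]
Hence, along a subsequence, $\bar u$ converges uniformly to a function equal to $x_j$ in $B_j$ and to $x_k$ in $B_k$. Poincar\'e's inequality on the cross-sections then shows that the integral of $|u|^p$ over the cylinders tends to zero, so $x\ne0$. By H\"older's inequality on the parts of the cylinders between the balls, $\liminf F_\eps(u)\ge F(x)$.

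Conversely, given $x$, take the function that is affine along these parts of the cylinders and equals $x_j$ on the rest of $\Omega$ around $B_j$. It depends linearly on $x$ and satisfies $F_\eps=F(x)$.

These facts replace compactness, $(\Gamma_1)$ and $(\Gamma_2)$ in the proof of Lemma~\ref{gamma}. That proof shows that, for small $\eps$, the energy $(F_\eps(u)-\mu\|u\|_p^p)/p$ and the Lebesgue measure satisfy $({\bf E}_1)$ and $({\bf E}_2)$. We conclude as in Theorem~\ref{6main}, with $f=\eps(\mu J+g)$ and the slopes $\eps\mu$, $\eps(\mu+1)$.
\end{proof}

\begin{rem}\label{scope}
The assumption $p\ne2$ enters only through Theorem~\ref{3main}. The results show that additional hypotheses, such as those of \cite{PS}, cannot simply be omitted when a higher eigenvalue is crossed. Our domains are built for the purpose, and we claim nothing about a given domain such as a ball. The proofs do not cover the dimensions excluded by ${\bf H}_5$, nor the Dirichlet problem for the classical $p$-Laplacian: in Lemma~\ref{rooms} we used the long range of the kernel to make the forcing constant on the balls where $a_j=0$.
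\end{rem}

\section{Continua in the Fu\v c\'\i k spectrum}\label{fucik}

We now let $\Omega$ be any smooth bounded domain, with no restriction on $N$, $s$ and $p$. The {\em Fu\v c\'\i k spectrum} is the closed set $\Sigma$ of those $(a,b)\in\R^2$ for which
\[A(u)=a(u^+)^{p-1}-b(u^-)^{p-1}\]
has a non-zero solution in $X(\Omega)$ (see \cite{PSY}). Lemma~\ref{path} shows that a general non-resonant path may go around a jump of the index. We prove that this is impossible within the plane of the parameters $(a,b)$. The idea is to follow an inclusion between sublevel sets along the path, rather than their homotopy type.

\begin{thm}\label{7main}
Let $k\in\N$. If $\mu<\lambda_k<\lambda$, then no path in $\R^2\setminus\Sigma$ joins $(\mu,\mu)$ to $(\lambda,\lambda)$. The connected component of $\Sigma$ containing $(\lambda_k,\lambda_k)$ is unbounded.
\end{thm}

We use the coordinates $\tau=a-b$ and $b$. On the $C^1$ manifold $\{u\in X(\Omega):\|u\|_p=1\}$ set
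\[\Psi_\tau(u)=\|u\|^p-\tau\|u^+\|_p^p,\qquad Y(\tau,b)=\{\Psi_\tau\le b\}.\]
Then $b$ is a critical value of $\Psi_\tau$ exactly when $(b+\tau,b)\in\Sigma$. Otherwise we call $(\tau,b)$ {\em regular}. The functional $\Psi_\tau$ satisfies the Palais--Smale condition (see \cite{PAO,PSY}). So the inclusion $Y(\tau,b)\subset Y(\tau,b')$ is a homotopy equivalence if $[b,b']$ contains no critical value (see \cite{CDM}).

\begin{lem}\label{follow}
Consider the triples $(\tau,b_1,b_2)$ such that $(\tau,b_1)$ and $(\tau,b_2)$ are regular. Those for which the inclusion between $Y(\tau,b_1)$ and $Y(\tau,b_2)$ is a homotopy equivalence form a relatively open and closed set.
\end{lem}
\begin{proof}
Let $(\tau,b)$ be regular, $\delta>0$ be small, and $|\tau'-\tau|,|b'-b|\le\delta$. Since $|\Psi_{\tau'}-\Psi_\tau|\le\delta$,
\[Y(\tau',b'-4\delta)\subset Y(\tau,b-2\delta)\subset Y(\tau',b')\subset Y(\tau,b+2\delta).\]
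The composite of any two consecutive inclusions is a homotopy equivalence, hence so is the middle inclusion. If $b_1<b_2$, it follows that for all nearby triples the property holds exactly when it holds for $Y(\tau,b_1-2\delta)\subset Y(\tau,b_2-2\delta)$. The case $b_1>b_2$ is symmetric. If $b_1=b_2$, the property holds for all nearby triples.
\end{proof}

\noindent
{\em Proof of Theorem \ref{7main}.}
Suppose that such a path exists. We may take it polygonal, with $\tau$ non-constant on each side. It meets the diagonal $\{\tau=0\}$ finitely many times. Consider the arc between two consecutive meetings, with endpoints $(0,b_1)$ and $(0,b_2)$, and split it at a point where $|\tau|$ is largest.

We use the mountain climbing theorem \cite{W}: if $f_1,f_2:[0,1]\to[0,1]$ are piecewise linear and fix $0$ and $1$, then there are continuous maps $t_1,t_2:[0,1]\to[0,1]$, fixing $0$ and $1$, such that $f_1\circ t_1=f_2\circ t_2$. Thus two points can start from the ends of the arc and move along it, always with the same value of $\tau$, until they meet. By Lemma~\ref{follow}, the inclusion between $Y(0,b_1)$ and $Y(0,b_2)$ is a homotopy equivalence.

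These two sets are symmetric, and their relative $\Z_2$-cohomology vanishes. By the Gysin sequence, multiplication by the characteristic class of the double cover is an isomorphism between consecutive relative cohomology groups of their quotients by $\pm1$. By induction on the degree, all these groups vanish. Hence $i(Y(0,b_1))=i(Y(0,b_2))$. Going through all the arcs, we obtain $i(Y(0,\mu))=i(Y(0,\lambda))$. But \eqref{minimax} gives $i(Y(0,\mu))<k\le i(Y(0,\lambda))$, a contradiction.

Finally, suppose that the component of $(\lambda_k,\lambda_k)$ in $\Sigma$ is bounded. By Zoretti's theorem (see \cite{Wh}), a component of a compact planar set is enclosed by arbitrarily close Jordan curves that avoid the set. Applying this to the intersection of $\Sigma$ with a large closed disc, we find a Jordan curve in $\R^2\setminus\Sigma$ enclosing $(\lambda_k,\lambda_k)$. It meets the diagonal on both sides of this point, which we have just excluded. \qed

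\begin{rem}
The proof of Theorem~\ref{7main} uses only the Palais--Smale condition and the minimax formula \eqref{minimax}. So it applies without change to the classical $p$-Laplacian with Dirichlet conditions.
\end{rem}

\end{document}
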